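\documentclass[a4paper,12pt]{amsart}

\usepackage{fullpage,amssymb,amsthm,amsmath}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Cc}{\mathbf{C}}
\newcommand{\Zz}{\mathbf{Z}}
\newcommand{\Rr}{\mathbf{R}}
\newcommand{\Qq}{\mathbf{Q}}
\newcommand{\Fp}{\mathbf{F}}
\newcommand{\ra}{\rightarrow}
\newcommand{\li}{\mathfrak{l}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Aut}{Aut}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Weil numbers and torsion fields]{A short proof of Kowalski's
  theorem on Weil numbers and torsion fields of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

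\begin{abstract}
We give a short proof of Kowalski's theorem that almost all abelian
varieties of given dimension over a large finite field of given
characteristic are determined by their division fields, up to isogeny
and taking powers. The proof covers both isomorphism classes of
principally polarized varieties and isogeny classes, in every
characteristic. It uses neither the large sieve nor Chavdarov's
theorem, and it does not determine the Galois group of the Frobenius
polynomial.
\end{abstract}

\maketitle

\section{Introduction}

Let $q$ be a power of a prime $p$. A $q$-Weil number is an algebraic
integer all of whose complex conjugates have modulus $\sqrt{q}$. The
Frobenius eigenvalues of an abelian variety $A/\Fp_q$ are such
numbers. They generate a subgroup $\Phi_A$ of $\Cc^{\times}$, and we
write $w_A$ for the set of all $q$-Weil numbers lying in $\Phi_A$.

This set measures how much the division fields of $A$ reveal about
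$A$. Two abelian varieties $A$ and $B$ over $\Fp_q$, of any
dimensions, are called \emph{isokummerian} if
$\Fp_q(A[n])=\Fp_q(B[n])$ for every $n$ prime to some fixed positive
integer. Kowalski showed in~\cite{kow1} that this amounts to
$\Phi_A=\Phi_B$. In~\cite{kow2} he proved that, for most $A$, the set
$w_A$ is a single Galois orbit, so that $B$ can only be a power of $A$
up to isogeny.

His proof establishes that most $A$ are ordinary and have a Frobenius
polynomial whose Galois group is the whole Weyl group $W_{2g}$ of
$Sp(2g)$. For isomorphism classes, it relies on Chavdarov's
theorem~\cite{chavdarov} and on a monodromy theorem of J.K.~Yu for
hyperelliptic curves; this step, \cite[Prop.~3.3]{kow2}, assumes
$p\neq 2$. For isogeny classes, it relies on the multidimensional
large sieve, on the work of Davis, Duke and Sun~\cite{dds} on
reciprocal polynomials, and on the asymptotic formulas of DiPippo and
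Howe~\cite{dh}. The later quantitative results
of~\cite[Cor.~6.4]{kow3} and~\cite[Prop.~2.14]{my} also go through
$W_{2g}$.

None of these results is used here. Two observations allow us to do
without them. First, it is enough that the Galois group be transitive
on the pairs of complex conjugate eigenvalues and contain one
transposition. For ordinary $A$, a single $p$-adic inequality then
determines $w_A$. Second, each of these two properties follows from a
congruence condition at any one auxiliary prime. With $s$ auxiliary
primes the proportion of exceptions is exponentially small in $s$, so
we can afford to lose a constant factor in every count. In particular,
one conjugacy class can stand in for all symplectic similitudes with a
given characteristic polynomial, and one small box for the region of
all Weil polynomials.

To state the theorem, we keep the notation of~\cite{kow2}. All
isomorphisms and isogenies are over $\Fp_q$.
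\begin{itemize}
\item $A_g(q)$ consists of the $g$-dimensional principally polarized
  abelian varieties over $\Fp_q$, taken up to isomorphism;
\item $\mathcal{A}_g(q)$ consists of the $g$-dimensional abelian
  varieties over $\Fp_q$, taken up to isogeny;
\item $I_g(q)\subset A_g(q)$ and
  $\mathcal{I}_g(q)\subset\mathcal{A}_g(q)$ consist of those $A$ for
  which every $B/\Fp_q$ isokummerian to $A$ is isogenous to a power
  of~$A$.
\end{itemize}

\begin{theorem}[{\cite[Th.~1.1]{kow2}}]\label{th-main}
For every $g\geq 1$ and every prime power $q$,
\begin{equation}\label{eq-isom}
\lim_{n\ra+\infty}\frac{|I_g(q^n)|}{|A_g(q^n)|}=1
\end{equation}
and
\begin{equation}\label{eq-isog}
\lim_{n\ra+\infty}\frac{|\mathcal{I}_g(q^n)|}{|\mathcal{A}_g(q^n)|}=1.
\end{equation}
\end{theorem}

Beyond textbook facts we quote four general results, each stated where
it is used. Three of them also underlie~\cite{kow2}: Honda--Tate
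theory, the Lang--Weil estimate, and the irreducibility of the moduli
space of principally polarized abelian varieties, which we need at
arbitrary level prime to $p$. The fourth is a local-global theorem of
Schinzel, from which we rederive the part of~\cite{kow1} that is
needed.

From now on $p$ and $g$ are fixed. We write $q$ in place of $q^n$ and
let $q\ra+\infty$ through the powers of $p$. Constants implied by
$\ll$, $\gg$ and $O(\cdot)$ depend only on $g$.

\medskip
\textbf{Credits.} The plan of controlling $w_A$ by ordinarity and by
automorphisms exchanging conjugate eigenvalues is Kowalski's, and
Proposition~\ref{pr-crit} is a variant of~\cite[Prop.~2.1]{kow2} with
a shorter proof. Conjugating a transposition is a standard step in
recognizing $W_{2g}$. Sieving by factorization patterns at finitely
many primes is the method of van der Waerden~\cite{vdw}, which
Chavdarov~\cite{chavdarov} applied to Frobenius polynomials. The
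twisting in Section~\ref{sec-isom} is the classical device behind the
Chebotarev theorem over finite fields; Howe~\cite{howe} used it for
modular curves. Bounding the number of matrices with given
characteristic polynomial by the size of one class is done for $SL(n)$
in~\cite{fg}. Viewing isogeny classes as lattice points, with the
non-ordinary ones confined to a sparse sublattice, comes
from~\cite{dh}.

\section{Determination of $w_A$ in the presence of a transposition}

For a monic polynomial $h$ of degree $g$ over $\Zz$ or $\Fp_\ell$, put
$$
h^{\sharp}(X)=X^gh(X+q/X).
$$
The map $h\mapsto h^{\sharp}$ is injective. By Weil's theorem, the
Frobenius polynomial of a $g$-dimensional abelian variety $A/\Fp_q$
has the form
$$
f_A=\prod_{i=1}^g(X-\pi_i)(X-\bar{\pi}_i)=h_A^{\sharp},\qquad
h_A=\prod_{i=1}^g(T-t_i)\in\Zz[T],
$$
where $\pi_i\bar{\pi}_i=q$ and
$t_i=\pi_i+\bar{\pi}_i\in[-2\sqrt{q},2\sqrt{q}]$. By Tate's
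theorem~\cite{tate1}, two abelian varieties over $\Fp_q$ are isogenous
if and only if their Frobenius polynomials agree. The variety $A$ is
ordinary if and only if the middle coefficient of $f_A$ is prime to
$p$, that is, $p\nmid h_A(0)$.

\begin{proposition}\label{pr-crit}
Let $G$ be the Galois group of $f_A$ over $\Qq$, viewed as a group of
permutations of the roots. Suppose that:
\par
\emph{(1)} $h_A$ is irreducible over $\Qq$;
\par
\emph{(2)} $G$ contains a transposition;
\par
\emph{(3)} $A$ is ordinary.
\par
Then $f_A$ is irreducible and $w_A$ is the set of its roots.
\end{proposition}

\begin{proof}
Let $v$ be a valuation above $p$ on the splitting field of $f_A$.
By~(3), every $t_i$ is a $v$-unit, so exactly one of $\pi_i$,
$\bar{\pi}_i$ is a $v$-unit. By~(1), the $g$ pairs
$\{\pi_i,\bar{\pi}_i\}$ are disjoint and $G$ permutes them
transitively. An element of $G$ that moves a root $\pi$ also moves
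$q/\pi$, so the transposition in~(2) exchanges the two members of a
pair. Conjugating it, we find that $G$ contains all $g$ transpositions
$(\pi_i\ \bar{\pi}_i)$. In particular $G$ is transitive on the $2g$
roots, and $f_A$ is irreducible.

Let $\alpha\in w_A$. Using $\pi_i\bar{\pi}_i=q$, we can write
\begin{equation}\label{eq-alpha}
\alpha=q^m\rho_1^{n_1}\cdots\rho_g^{n_g}
\quad\text{with}\quad
m\in\Zz,\quad \rho_i\in\{\pi_i,\bar{\pi}_i\},\quad n_i\geq 0.
\end{equation}
Some product $\sigma\in G$ of the above transpositions sends every
$\rho_i$ to a $v$-unit. Since $\sigma(\alpha)$ is an algebraic
integer, $mv(q)=v(\sigma(\alpha))\geq 0$, and so $m\geq 0$. But
$|\alpha|=\sqrt{q}$ says that
$$
2m+n_1+\cdots+n_g=1.
$$
Hence $m=0$ and $\alpha$ is one of the $\rho_i$.
\end{proof}

Schinzel's theorem~\cite[Th.~2]{schinzel} is the following statement.
Let $K$ be a number field, $\Phi\subset K^{\times}$ a finitely
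generated subgroup and $\beta\in K^{\times}$. If the reduction of
$\beta$ lies in the reduction of $\Phi$ modulo all but finitely many
primes of $K$, then $\beta\in\Phi$.

\begin{corollary}\label{cor-crit}
If $A$ satisfies \emph{(1)}, \emph{(2)} and \emph{(3)}, then every
$B/\Fp_q$ isokummerian to $A$ is isogenous to a power of $A$.
\end{corollary}

\begin{proof}
Let $K$ be the splitting field of $f_Af_B$, let $\beta$ be a root of
$f_B$, and let $\li$ be a prime of $K$ above a sufficiently large
prime $\ell$. Frobenius has the same order $r$ on $A[\ell]$ and on
$B[\ell]$, namely the degree of the common division field. Thus
$\beta^r\equiv 1$ modulo $\li$. As $f_A$ is separable modulo $\ell$,
the integer $r$ is the least common multiple of the orders of the
roots of $f_A$ modulo $\li$. So the image of $\Phi_A$ in the cyclic
group $(\mathcal{O}_K/\li)^{\times}$ is the subgroup of order $r$, and
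it contains the image of $\beta$.

By Schinzel's theorem $\beta\in\Phi_A$, so $\beta\in w_A$. By
Proposition~\ref{pr-crit}, every root of $f_B$ is therefore a root of
the irreducible polynomial $f_A$. Hence $f_B$ is a power of $f_A$, and
Tate's theorem concludes the proof.
\end{proof}

We next detect (1) and (2) modulo a prime $\ell\neq p$. Consider the
following two sets of monic squarefree polynomials of degree $g$ in
$\Fp_\ell[T]$, the second of which depends on $q$:
\begin{itemize}
\item $\Omega_1(\ell)$ is the set of irreducible ones;
\item $\Omega_2(\ell)$ is the set of products
  $(T-\theta_1)\cdots(T-\theta_g)$, with distinct
  $\theta_i\in\Fp_\ell$, such that $X^2-\theta_iX+q$ is irreducible
  for $i=1$ and has two distinct roots in $\Fp_\ell$ for $i>1$.
\end{itemize}

\begin{lemma}\label{lm-omega}
Let $j\in\{1,2\}$. If $h_A\bmod\ell$ lies in $\Omega_j(\ell)$, then
$A$ satisfies condition $(j)$ of Proposition~\ref{pr-crit}. Moreover,
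there are $c\in(0,1)$ and $\ell_0$, depending only on $g$, such that
$|\Omega_j(\ell)|\geq c\ell^g$ for all primes $\ell>\ell_0$ other than
$p$.
\end{lemma}

\begin{proof}
For $j=1$ the first claim is clear, and
$|\Omega_1(\ell)|\sim\ell^g/g$ by Gauss's formula.

For $j=2$, the reduction of $f_A$ is $\prod_i(X^2-\theta_iX+q)$. It is
separable, since a root $x$ determines $\theta_i=x+q/x$. It has one
irreducible quadratic factor, and the other irreducible factors are
linear. A Frobenius element at $\ell$ is therefore a transposition in
$G$. To count, note that the $\theta\in\Fp_\ell$ for which
$X^2-\theta X+q$ has two distinct roots in $\Fp_\ell$ correspond to
the pairs $\{x,q/x\}\subset\Fp_\ell^{\times}$ with $x^2\neq q$. There
are $\ell/2+O(1)$ of these. At most two values of $\theta$ give a
double root, so $\ell/2+O(1)$ values give an irreducible quadratic.
Thus $|\Omega_2(\ell)|\sim(\ell/2)^g/(g-1)!$ as $\ell\ra+\infty$,
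uniformly in $q$.
\end{proof}

Let $S$ be a non-empty finite set of primes greater than
$\max(p,\ell_0)$, and let $N$ be their product. We call $A$
\emph{$S$-exceptional} if it is not ordinary, or if for some
$j\in\{1,2\}$ we have
\begin{equation}\label{eq-miss}
h_A\bmod\ell\notin\Omega_j(\ell)\quad\text{for all }\ell\in S.
\end{equation}
By Corollary~\ref{cor-crit} and Lemma~\ref{lm-omega}, every class
outside $I_g(q)$, or outside $\mathcal{I}_g(q)$, is $S$-exceptional
for every $S$. It remains to bound the proportion of $S$-exceptional
classes when $S$ is fixed and $q\ra+\infty$.

\section{Typical abelian varieties up to isomorphism}
\label{sec-isom}

The limit~(\ref{eq-isom}) follows from the next proposition on letting
$|S|\ra+\infty$.

\begin{proposition}\label{pr-isom}
We have
$$
\limsup_{q\ra+\infty}
\frac{|\{A\in A_g(q)\mid A\text{ is $S$-exceptional}\}|}{|A_g(q)|}
\ll(1-2^{-g}c)^{|S|}.
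$$
\end{proposition}

Let $\langle\cdot,\cdot\rangle$ be the standard symplectic form on
$(\Zz/N\Zz)^{2g}$, and let $\Gamma_N$ be the set of matrices $\gamma$
with $\langle\gamma x,\gamma y\rangle=q\langle x,y\rangle$ for all
$x$, $y$. This is a coset of $Sp(2g,\Zz/N\Zz)$. Defining $\Gamma_\ell$
in the same way, we have $\Gamma_N=\prod_{\ell\in S}\Gamma_\ell$ by
the Chinese Remainder Theorem.

\begin{lemma}\label{lm-class}
Let $\ell\neq p$ be prime and let $h\in\Fp_\ell[T]$ be monic and
squarefree of degree $g$. At least $(2\ell)^{-g}|\Gamma_\ell|$
elements of $\Gamma_\ell$ have characteristic polynomial $h^{\sharp}$.
\end{lemma}

\begin{proof}
The algebra $E=\Fp_\ell[T]/(h)$ is a product of at most $g$ finite
fields, so its trace form is non-degenerate. We may therefore identify
our symplectic space with $E^2$, equipped with the form
$\Tr_{E/\Fp_\ell}\det(x,y)$. An $E$-linear map multiplies this form by
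$\mu\in\Fp_\ell$ exactly when its determinant over $E$ is $\mu$. If
$t\in E$ is the class of $T$, then
$$
\gamma=\begin{pmatrix}0&-q\\1&t\end{pmatrix}
$$
lies in $\Gamma_\ell$, and its characteristic polynomial over
$\Fp_\ell$ is $\prod_{h(\theta)=0}(X^2-\theta X+q)=h^{\sharp}$.

An $\Fp_\ell$-linear map commuting with $\gamma$ commutes with
$\gamma+q\gamma^{-1}=t$, so it is $E$-linear. Since $\gamma$ is a
companion matrix, the map equals $a+b\gamma$ for some $a$, $b\in E$.
It is symplectic exactly when
$$
a^2+tab+qb^2=1.
$$
For each of the $\ell^g$ values of $b$, this equation has at most
$2^g$ solutions $a\in E$. So the centralizer of $\gamma$ in
$Sp(2g,\Fp_\ell)$ has order at most $(2\ell)^g$, and $\gamma$ has at
least $(2\ell)^{-g}|\Gamma_\ell|$ conjugates under this group.
\end{proof}

We use two geometric facts.

\smallskip
\emph{Moduli.} Let $N\geq 3$ be prime to $p$, and fix a primitive
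$N$-th root of unity $\zeta\in\bar{\Fp}_p$. A symplectic basis for a
principally polarized variety $(A,\lambda)$ is an isomorphism
$(\Zz/N\Zz)^{2g}\ra A[N]$ carrying $\zeta^{\langle x,y\rangle}$ to the
Weil pairing. No non-trivial automorphism of $(A,\lambda)$ fixes such
a basis~\cite[\S21, Th.~5]{mumford}. The $g$-dimensional $(A,\lambda)$
with a symplectic basis have a quasi-projective fine moduli space $M$
over $\bar{\Fp}_p$~\cite[Th.~7.9]{git}, and $M$ is irreducible of
dimension $d=g(g+1)/2$~\cite[IV.5.10]{fc}.

\smallskip
\emph{The Lang--Weil estimate}~\cite{lw}. Let $Y$ be a variety of
dimension $r$ over $\bar{\Fp}_p$. There is a constant $b_Y$ such that,
for every $q$ and every model $Y'$ of $Y$ over $\Fp_q$, we have
$|Y'(\Fp_q)|\leq b_Yq^r$, and also
$\bigl||Y'(\Fp_q)|-q^r\bigr|\leq b_Yq^{r-1/2}$ if $Y$ is irreducible.
The constant is independent of the model because, by the trace formula
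and~\cite[3.3.4]{deligne}, one can take for $b_Y$ the sum of the
compactly supported Betti numbers of $Y$.

\begin{proof}[Proof of Proposition~\ref{pr-isom}]
For $\gamma\in\Gamma_N$, make $(\Zz/N\Zz)^{2g}$ into an \'etale group
scheme $V_\gamma$ over $\Fp_q$ by letting Frobenius act as $\gamma$.
Since $\gamma$ has multiplier $q$, the pairing
$\zeta^{\langle x,y\rangle}$ on $V_\gamma$ is defined over $\Fp_q$. By
Galois descent, the $(A,\lambda)$ equipped with a pairing-preserving
isomorphism $V_\gamma\ra A[N]$ are classified by a model $M_\gamma$ of
$M$ over $\Fp_q$. Thus $M_\gamma(\Fp_q)$ is the set of isomorphism
classes of $(A,\lambda)$ over $\Fp_q$ with a symplectic basis of
$A[N](\bar{\Fp}_p)$ in which Frobenius has matrix $\gamma$. The
Lang--Weil estimate gives, uniformly in $\gamma$,
$$
|M_\gamma(\Fp_q)|=(1+o(1))q^d.
$$
The non-ordinary locus of $M$ is closed, being the zero set of the
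Hasse invariant, and it misses the $g$-th power of an ordinary
elliptic curve. So it has dimension less than $d$. The non-ordinary
locus of $M_\gamma$ is a model of it, and hence has $o(q^d)$ rational
points, again uniformly in $\gamma$.

Let $P$ be the disjoint union of the sets $M_\gamma(\Fp_q)$ for
$\gamma\in\Gamma_N$. At a point of $M_\gamma(\Fp_q)$, the
characteristic polynomial of $\gamma$ is $h_A^{\sharp}\bmod N$. By
Lemmas~\ref{lm-omega} and~\ref{lm-class}, a proportion at least
$2^{-g}c$ of $\Gamma_\ell$ has characteristic polynomial $h^{\sharp}$
for some $h\in\Omega_j(\ell)$. Since $\Gamma_N=\prod\Gamma_\ell$,
condition~(\ref{eq-miss}) for a given $j$ confines $\gamma$ to a
proportion at most $(1-2^{-g}c)^{|S|}$ of $\Gamma_N$. The proportion
of $S$-exceptional points in $P$ is therefore at most
$$
2(1-2^{-g}c)^{|S|}+o(1).
$$

Finally, each $(A,\lambda)$ has $|\Gamma_N|$ symplectic bases, which
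$\Aut(A,\lambda)$ permutes freely. So its fibre under the forgetful
map $P\ra A_g(q)$ has $|\Gamma_N|/|\Aut(A,\lambda)|$ elements. The
group $\Aut(A,\lambda)$ acts faithfully on $A[3]$, or on $A[4]$ if
$p=3$, so its order is at most $C=4^{4g^2}$. All fibres thus have size
between $|\Gamma_N|/C$ and $|\Gamma_N|$, and the proportion of
$S$-exceptional classes in $A_g(q)$ is at most $C$ times the
proportion in $P$.
\end{proof}

\section{Typical abelian varieties up to isogeny}

In the same way, the limit~(\ref{eq-isog}) follows from the next
proposition on letting $|S|\ra+\infty$.

\begin{proposition}\label{pr-isog}
We have
$$
\limsup_{q\ra+\infty}
\frac{|\{A\in\mathcal{A}_g(q)\mid A\text{ is $S$-exceptional}\}|}
{|\mathcal{A}_g(q)|}\ll(1-c)^{|S|}.
$$
\end{proposition}

Identify $h=T^g+b_1T^{g-1}+\cdots+b_g$ with the vector
$(b_1,\ldots,b_g)$. By Tate's theorem and the bound
$|t_i|\leq 2\sqrt{q}$, the map $A\mapsto h_A$ embeds
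$\mathcal{A}_g(q)$ in the box
$$
R=\{b\in\Zz^g\mid |b_i|\leq 3^gq^{i/2}\text{ for }1\leq i\leq g\}.
$$

We recall the Honda--Tate theorem~\cite[Th.~1]{tate2}. Every $q$-Weil
number $\pi$ is a Frobenius eigenvalue of a simple abelian variety
over $\Fp_q$, unique up to isogeny. The Frobenius polynomial of this
variety is the $e$-th power of the minimal polynomial of $\pi$, where
$e$ is the least common denominator of the numbers
$$
[\Qq(\pi)_v:\Qq_p]\,\frac{v(\pi)}{v(q)}\qquad(v\mid p),
$$
together with $1/2$ if $\pi$ is real.

\begin{lemma}\label{lm-box}
\emph{(1)} For $q$ large, $|\mathcal{A}_g(q)|\gg|R|$.
\par
\emph{(2)} If $A\in\mathcal{A}_g(q)$ is not ordinary, then $h_A(0)$ is
divisible by the least power of $p$ that is at least $q^{1/(2g)}$.
\end{lemma}

\begin{proof}
(1) The monic real polynomials of degree $g$ with $g$ distinct roots
in $(-2,2)$ form a non-empty open subset of $\Rr^g$. Fix a product
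$J_1\times\cdots\times J_g$ of non-empty open intervals inside it. For
$q$ large, there are $\gg\prod_i q^{i/2}\gg|R|$ integer polynomials
$h$ with $b_i\in q^{i/2}J_i$ for all $i$ and $p\nmid b_g$.

The roots of such an $h$ lie in $(-2\sqrt{q},2\sqrt{q})$, so every
root $\pi$ of $h^{\sharp}$ is a non-real $q$-Weil number. Since
$p\nmid b_g$, the number $\pi+q/\pi$ is a unit at each $v\mid p$, so
$v(\pi)\in\{0,v(q)\}$ and $e=1$. Each irreducible factor of
$h^{\sharp}$ is therefore the Frobenius polynomial of an abelian
variety, and the product $A$ of these varieties has $h_A=h$.

(2) Let $v$ be a valuation above $p$ on the splitting field of $f_A$.
Since $p\mid h_A(0)$, we have $v(t_i)>0$ for some $i$. Then both roots
$\pi$ of $X^2-t_iX+q$ satisfy $v(\pi)>0$. By the Honda--Tate theorem,
applied to a simple factor of $A$, the denominator of $v(\pi)/v(q)$ is
at most $e[\Qq(\pi):\Qq]\leq 2g$. So both roots have valuation at
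least $v(q)/(2g)$, and
$$
v(h_A(0))\geq v(t_i)\geq v(q)/(2g).
$$
This is the stated divisibility.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr-isog}]
All sides of $R$ tend to infinity with $q$, so each residue class
modulo $N$ contains a proportion $N^{-g}+o(1)$ of $R$. By the Chinese
Remainder Theorem and Lemma~\ref{lm-omega}, condition~(\ref{eq-miss})
for a given $j$ confines $h_A$ to at most $(1-c)^{|S|}N^g$ residue
classes. By Lemma~\ref{lm-box}~(2), the number of non-ordinary isogeny
classes is $\ll q^{-1/(2g)}|R|$. The number of $S$-exceptional isogeny
classes is therefore at most
$$
\bigl(2(1-c)^{|S|}+o(1)\bigr)|R|.
$$
Lemma~\ref{lm-box}~(1) now gives the proposition, and this completes
the proof of Theorem~\ref{th-main}.
\end{proof}

\begin{remark}
Since $S$ is fixed before $q$ grows, the argument gives the limits in
Theorem~\ref{th-main} without a rate of convergence. Error terms that
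save a power of $q$ are obtained with the large sieve
in~\cite[\S4]{kow2} and, in some cases, in~\cite[Cor.~6.4]{kow3}.
\end{remark}

\end{document}
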